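\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{asum}[defi]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Regularization by noise under volatility uncertainty:\\ Osgood's condition is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $dX_t=b(X_t)dt+dB_t$, where $B$ is a non-degenerate $G$-Brownian motion in $\R^d$ and $b$ is bounded and measurable. We show that the Zvonkin--Veretennikov theorem fails as soon as $G$ is nonlinear, and we find the condition which replaces it. If the modulus of continuity of $b$ in $L^d_{loc}$ satisfies Osgood's condition, the equation has a unique solution. This covers $W^{1,d}_{loc}$ drifts and, for $d=1$, drifts of bounded variation. Conversely, for every modulus violating Osgood's condition there is a drift with this uniform modulus for which the equation has no solution in the $G$-setting. In particular, existence can fail for a drift which is H\"older continuous of every order less than one.
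\end{abstract}

\section{Introduction}

In this paper we determine to what extent a $G$-Brownian motion regularizes an ordinary differential equation. The equation is
\begin{equation}\label{eq:sde}
X_t=x+\int_0^t b(X_s)\,ds+B_t,\qquad 0\le t\le T,
\end{equation}
where $x\in\R^d$, $b:\R^d\to\R^d$ is bounded and Borel measurable, and $B$ is a non-degenerate $G$-Brownian motion in the sense of \cite{Peng}. Thus $B$ is a martingale whose instantaneous covariance is only known to lie in a given set of positive definite matrices.

When the covariance is a known constant, the theorem of Zvonkin \cite{Zvonkin} and Veretennikov \cite{Ver} gives a unique strong solution for every such $b$. Uniqueness even holds for almost every fixed path of the noise \cite{Davie}. Counterexamples require a drift of negative regularity \cite{HR}, or a rough diffusion coefficient depending on the solution \cite{Barlow}. The extension to random drifts in \cite{DR} assumes Malliavin regularity, of which there is no counterpart for an arbitrary adapted volatility.

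In the $G$-setting, well-posedness is known for Lipschitz coefficients \cite{Peng,Gao}, for locally Lipschitz coefficients \cite{LLL}, and under integral-Lipschitz conditions of Osgood or Yamada--Watanabe type \cite{BaiLin,Lin}. None of these results draws any benefit from the non-degeneracy of the noise. The lack of a general theory beyond Lipschitz coefficients is pointed out by Akhtari, Biagini, Mazzon and Oberpriller \cite{ABMO}, who work with Lipschitz coefficients for this reason. To our knowledge it has remained open whether \eqref{eq:sde} is well posed for measurable, or even for H\"older continuous, drifts.

We answer this question in the negative and identify the exact threshold, which is Osgood's condition
\begin{equation}\label{eq:osgood}
\int_0^1\frac{d\ell}{\rho(\ell)}=\infty .
\end{equation}
Let $G$ be nonlinear, let $\rho$ be a concave modulus and let $p\in[d,\infty]$. Theorem \ref{thm:main} shows that \eqref{eq:sde} is solvable for all bounded drifts with modulus $\rho$ in $L^p_{loc}$ if and only if \eqref{eq:osgood} holds. On the scale of uniform moduli of continuity, an arbitrarily small amount of volatility uncertainty therefore removes the regularizing effect completely. What remains of it is that the modulus may be measured in $L^d$, which allows discontinuous drifts. The failure takes the form of non-existence. Indeed, by Theorem \ref{thm:equiv} there is never more than one solution in the $G$-setting, and there is one exactly when pathwise uniqueness holds for every admissible volatility.

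The cut-off step in our counterexample follows \cite{ABMO}. There, a fully nonlinear PDE which degenerates at the boundary is cut off, It\^o's formula is applied to a classical solution until the process leaves an interval, and the cut-off is removed by estimating the exit probability. We apply a similar cut-off to the gap between two solutions of \eqref{eq:sde}, the singular boundary being the set where the gap is zero. If the variance is lowered where the drift opens the gap and raised where it closes it, more time is spent in the former region. The cancellation behind Zvonkin's theorem is then lost. We make this precise by constructing a classical subsolution of the corresponding Bellman equation, with an explicit corrector as in the perturbed test function method \cite{Evans}.

For the positive result we again keep the gap away from zero and then remove the cut-off. Uniqueness under Sobolev conditions has long been derived from two-point inequalities, see \cite{CDL,CJ}, and \cite{LiLuo} for a combination with Osgood's condition. Our additional step is to use the running maximum of the gap as the \emph{time variable} in Krylov's parabolic estimate. This gives the exponent $d$ together with the exact condition \eqref{eq:osgood}. Krylov's estimates were brought into the $G$-setting in \cite{HWZ}, and the passage from uniqueness to existence adapts the compactness argument of \cite{GK}.

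Section \ref{sec:G} recalls the $G$-setting and the notions of solution, and Section \ref{sec:K} collects the classical results we need. Section \ref{sec:main} contains the main results, and Section \ref{sec:ex} gives examples. The estimates for the corrector are verified in the Appendix.

\section{The $G$-setting}\label{sec:G}

Fix $T>0$ and a compact convex set $\Gamma$ of symmetric $d\times d$ matrices such that $\lambda I\le a\le\Lambda I$ for all $a\in\Gamma$, where $\lambda>0$. Set
\[
G(A):=\tfrac12\max_{a\in\Gamma}\operatorname{tr}(aA).
\]
The function $G$ is linear if and only if $\Gamma$ is a singleton. Let $\Omega_T=C_0([0,T];\R^d)$, with canonical process $B$ and $G$-expectation $\Eh$. As in \cite{Peng}, $L_G^p(\Omega_t)$ is the completion of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$, under $\Eh[|\cdot|^p]^{1/p}$. The space $M_G^p(0,T)$ is the completion of the corresponding adapted step processes under $\Eh[\int_0^T|\cdot|^pdt]^{1/p}$. Vector-valued versions are denoted in the same way.

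\begin{defi}
An \emph{admissible noise} is a continuous martingale $B$, defined on some filtered probability space satisfying the usual conditions, such that $B_0=0$ and $d\langle B\rangle_t=a_t\,dt$ with $a_t\in\Gamma$. The set of laws of admissible noises is denoted by $\mathcal P$.
\end{defi}

\begin{theorem}[\cite{DHP,DNS}]
For every $\zeta\in L_G^1(\Omega_T)$ we have $\Eh[\zeta]=\sup_{P\in\mathcal P}E^P[\zeta]$.
\end{theorem}

We use this formula to define $\Eh$ on all nonnegative measurable functions. A property holds quasi-surely (q.s.) if it holds $P$-a.s. for every $P\in\mathcal P$.

\subsection{Notions of solution}

\begin{defi}\label{def:Gsol}
A \emph{$G$-solution} of \eqref{eq:sde} is a process $X$ on $\Omega_T$ with q.s. continuous paths, such that $X_t\in L_G^1(\Omega_t)$ for every $t$ and \eqref{eq:sde} holds q.s.
\end{defi}

Solutions in \cite{Peng} are required to satisfy $X,b(X)\in M_G^2(0,T)$. For such a solution the right-hand side of \eqref{eq:sde} is a continuous version of $X$, and it is a $G$-solution. We prove existence in the stronger sense of \cite{Peng} and non-existence in the weaker sense of Definition \ref{def:Gsol}.

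\begin{defi}
A \emph{solution driven by} an admissible noise $B$ is a continuous process, adapted to the underlying filtration, which satisfies \eqref{eq:sde} a.s. We say that \emph{robust uniqueness} holds if any two solutions driven by the same admissible noise are indistinguishable.
\end{defi}

If $\hat X$ is a $G$-solution and $B$ is an admissible noise, then $\hat X(B)$ is a solution driven by $B$, because the law of $B$ belongs to $\mathcal P$.

\begin{lemma}\label{lem:closed}
For $k\ge1$ let $B^k$ be an admissible noise and let $X^k,Y^k$ be adapted processes on the same space. Suppose that the initial values of $X^k,Y^k$ and the Lipschitz constants in time of $X^k-B^k$ and $Y^k-B^k$ are bounded by one constant. Then a subsequence of $(X^k,Y^k,B^k)$ converges in law to a triple $(X,Y,B)$, and $B$ is an admissible noise for the usual augmentation of the filtration generated by this triple.
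\end{lemma}

\begin{proof}
Tightness follows from $a_t\le\Lambda I$ and the Lipschitz bound. For every symmetric matrix $A$, the process $B^k$ is a martingale and $B^k_t\cdot AB^k_t-2G(A)t$ is a supermartingale. Fourth moments are uniformly bounded, so both properties pass to the limit. Hence $\operatorname{tr}(A\langle B\rangle_t)-2G(A)t$ is a.s. nonincreasing, simultaneously for all rational $A$. It follows that $\langle B\rangle$ is Lipschitz and that its derivative lies in the closed convex set $\Gamma$.
\end{proof}

\section{Estimates for It\^o processes}\label{sec:krylov}\label{sec:K}

Put $K:=\sup|b|$ and $D_R:=\{y\in\R^d:|y|\le R\}$. Let $\mathcal X$ be the class of all processes
\[
X_t=x+\int_0^th_s\,ds+B_t,
\]
where $B$ is an admissible noise and $h$ is progressively measurable with $|h|\le K$.

The first result is Krylov's estimate with a random clock. Its general form contains the factor $(\dot r_t\det a_t)^{1/(d+1)}$, and in our case $\det a_t\ge\lambda^d$.

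\begin{theorem}[{\cite[Chapter 2]{KrylovBook}, \cite{Krylov86}}]\label{thm:krylov}
There is a constant $N=N(d,\lambda,\Lambda,K,T)$ with the following property. Let $X\in\mathcal X$ and $r_t=\int_0^t\dot r_s\,ds$, where $\dot r\ge0$ is bounded and progressively measurable. Then for every Borel function $f\ge0$ on $\R\times\R^d$,
\begin{equation}\label{eq:krylov}
E\int_0^T\dot r_t^{\,1/(d+1)}f(r_t,X_t)\,dt\le N\|f\|_{L^{d+1}(\R^{d+1})}.
\end{equation}
\end{theorem}

It is essential for us that $N$ does not depend on the clock $r$.

\begin{theorem}[\cite{Zvonkin,Ver}]\label{thm:ZV}
Let $\sigma$ be a constant invertible matrix and $W$ a Brownian motion for some filtration. Two adapted solutions of $dX_t=b(X_t)dt+\sigma\,dW_t$ with the same initial value are indistinguishable.
\end{theorem}

Let $b_k$ be standard mollifications of $b$. They are Lipschitz and bounded by $K$, and they converge to $b$ in $L^{d+1}_{loc}$. For a bounded Borel function $g$ we set
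\[
\|g\|_*:=\sup_{X\in\mathcal X}E\int_0^T|g(X_t)|\,dt .
\]

\begin{lemma}\label{lem:moll}
We have $\|b_k-b\|_*\to0$.
\end{lemma}

\begin{proof}
By Doob's inequality, $P(\sup_t|X_t|>R)\le N'/R$ uniformly over $\mathcal X$. Theorem \ref{thm:krylov} with $r_t=t$ gives
\[
\|b_k-b\|_*\le NT^{1/(d+1)}\|b_k-b\|_{L^{d+1}(D_R)}+2KTN'/R .
\]
Let $k\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Well-posedness in the $G$-setting}\label{sec:main}

We first reduce the existence of a $G$-solution to robust uniqueness. We then prove robust uniqueness under \eqref{eq:osgood} and disprove it when \eqref{eq:osgood} fails. Throughout, a \emph{modulus} is a continuous, concave, nondecreasing function $\rho$ on $[0,\infty)$ which vanishes only at $0$.

\subsection{Existence is equivalent to robust uniqueness}

\begin{prop}\label{prop:necessary}
Let $\hat X$ be a $G$-solution. Then every solution $X$ driven by an admissible noise $B$ satisfies $X=\hat X(B)$ a.s.
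\end{prop}

\begin{proof}
We approximate the pair $(X,B)$ in law by pairs with piecewise constant covariance, for which Theorem \ref{thm:ZV} applies.

Let $P$ be the underlying probability and $\sigma_t=a_t^{1/2}$. By Girsanov's theorem there are a probability $Q\sim P$ and a $Q$-Brownian motion $W$ such that $X=x+\int_0^\cdot\sigma\,dW$ and
\[
Z:=\frac{dP}{dQ}=\exp\Big(\int_0^T\sigma_t^{-1}b(X_t)\cdot dW_t-\frac12\int_0^T|\sigma_t^{-1}b(X_t)|^2dt\Big).
\]
Choose adapted step processes $a^k$, each with a deterministic partition and finitely many values in $\Gamma$, such that $a^k\to a$ in $L^2(dt\otimes Q)$. Put
\[
\sigma^k=(a^k)^{1/2},\qquad X^k=x+\int_0^\cdot\sigma^kdW,\qquad B^k=X^k-x-\int_0^\cdot b(X^k_s)\,ds,
\]
and define $Z^k$ like $Z$, with $(\sigma^k,X^k)$ in place of $(\sigma,X)$.

We have $E^Q\sup_t|X^k_t-X_t|^2\to0$. Under $Q$ both $X^k$ and $X$ belong to $\mathcal X$, so for every $l$
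\[
E^Q\int_0^T|b(X^k_t)-b(X_t)|\,dt\le2\|b-b_l\|_*+\operatorname{Lip}(b_l)\,E^Q\int_0^T|X^k_t-X_t|\,dt .
\]
By Lemma \ref{lem:moll} the left-hand side tends to zero. Consequently $B^k\to B$ uniformly and $Z^k\to Z$, both in $Q$-probability. Since $E^QZ^k=E^QZ=1$, we also have $Z^k\to Z$ in $L^1(Q)$. Thus the law of $(X^k,B^k)$ under $P^k:=Z^k\cdot Q$ converges to the law of $(X,B)$ under $P$.

Under $P^k$ we have $B^k=\int_0^\cdot\sigma^kdW^k$ for a Brownian motion $W^k$. Hence $B^k$ is an admissible noise, and $X^k$ and $\hat X(B^k)$ are two solutions driven by it. On each interval of the partition, condition on the value of $\sigma^k$, which is known at the left endpoint, and apply Theorem \ref{thm:ZV}. By induction over the intervals, $X^k=\hat X(B^k)$ $P^k$-a.s.

Fix $t$ and a bounded continuous $\zeta:\Omega_T\to\R^d$. Then
\[
E^P\big[|X_t-\zeta(B)|\wedge1\big]=\lim_kE^{P^k}\big[|\hat X_t(B^k)-\zeta(B^k)|\wedge1\big]\le\Eh|\hat X_t-\zeta| .
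\]
Therefore $E^P[|X_t-\hat X_t(B)|\wedge1]\le2\Eh|\hat X_t-\zeta|$. The right-hand side can be made arbitrarily small because $\hat X_t\in L_G^1(\Omega_t)$. The claim follows by continuity of the paths.
\end{proof}

\begin{prop}\label{prop:sufficient}
Suppose that robust uniqueness holds. Let $X^k$ be the $G$-solution with the Lipschitz drift $b_k$. Then there is a $G$-solution $X$ of \eqref{eq:sde} such that $X,b(X)\in M_G^2(0,T)$ and $\Eh[\sup_t|X^k_t-X_t|^2]\to0$.
\end{prop}

\begin{proof}
By the Lipschitz theory \cite[Chapter 5]{Peng}, $X^k$ exists, $X^k_t\in L_G^2(\Omega_t)$, and $X^k,b_k(X^k)\in M_G^2(0,T)$. Suppose that $(X^k)$ is not Cauchy for the norm $\Eh[\sup_t|\cdot|^2]^{1/2}$. Then there are $c>0$, indices $k_i,k_i'\to\infty$ and $P_i\in\mathcal P$ with
\[
E^{P_i}\sup_t|X_t^{k_i}-X_t^{k_i'}|^2\ge c .
\]
By Lemma \ref{lem:closed} we may assume that the laws of $(X^{k_i},X^{k_i'},B)$ under $P_i$ converge to the law of a triple $(U,V,B)$, where $B$ is admissible and $U,V\in\mathcal X$. For every $l$,
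\[
E\Big[1\wedge\sup_t\Big|U_t-x-B_t-\int_0^tb_l(U_s)\,ds\Big|\Big]\le\limsup_i\|b_{k_i}-b_l\|_*=\|b-b_l\|_* .
\]
Letting $l\to\infty$ and using Lemma \ref{lem:moll}, we see that $U$ solves \eqref{eq:sde}. The same is true of $V$, so $U=V$. On the other hand $|X^{k_i}-X^{k_i'}|\le2KT$, which implies $E\sup_t|U_t-V_t|^2\ge c$. This is a contradiction.

Let $X$ be the limit of $(X^k)$. A subsequence converges uniformly q.s., so $X$ is continuous and belongs to $\mathcal X$ under each $P\in\mathcal P$. Moreover $X_t\in L_G^2(\Omega_t)$ and $X\in M_G^2(0,T)$. Finally,
\[
\Eh\int_0^T|b_k(X^k_t)-b(X_t)|\,dt\le\|b_k-b_l\|_*+\|b_l-b\|_*+T\operatorname{Lip}(b_l)\,\Eh\sup_t|X^k_t-X_t| .
\]
Let $k\to\infty$ and then $l\to\infty$. Since the drifts are uniformly bounded, $b_k(X^k)\to b(X)$ in $M_G^2(0,T)$, and \eqref{eq:sde} holds q.s.
\end{proof}

\begin{theorem}\label{thm:equiv}
Let $b$ be bounded and Borel measurable. Then \eqref{eq:sde} has at most one $G$-solution. It has one if and only if robust uniqueness holds.
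\end{theorem}

\begin{proof}
Under each $P\in\mathcal P$, a $G$-solution is a solution driven by the canonical process. Proposition \ref{prop:necessary} therefore gives the uniqueness statement and the necessity of robust uniqueness. Sufficiency is Proposition \ref{prop:sufficient}.
\end{proof}

\subsection{Drifts with an Osgood modulus in $L^d$}

\begin{asum}\label{as:mod}
For a given modulus $\rho$ and exponent $p\in[1,\infty]$, and for every $R>0$, there is $C_R$ such that
\[
\|b(\cdot+h)-b\|_{L^p(D_R)}\le C_R\,\rho(|h|)\qquad\text{for }|h|\le1 .
\]
\end{asum}

\begin{prop}\label{prop:unique}
Let Assumption \ref{as:mod} hold with $p=d$ and let $\rho$ satisfy \eqref{eq:osgood}. Then robust uniqueness holds.
\end{prop}

\begin{proof}
For $\ell>0$ define the Borel function
\[
g(\ell,y):=\frac{1}{|D_\ell|}\int_{D_{2\ell}}|b(y+h)-b(y)|\,dh .
\]
Let $|y-y'|\le\ell$. The ball $y+D_\ell$ is contained in both $y+D_{2\ell}$ and $y'+D_{2\ell}$. Averaging the inequality $|b(y)-b(y')|\le|b(u)-b(y)|+|b(u)-b(y')|$ over $u$ in this ball, we obtain
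\begin{equation}\label{eq:twopoint}
|b(y)-b(y')|\le g(\ell,y)+g(\ell,y').
\end{equation}
By Minkowski's inequality and $\rho(2\ell)\le2\rho(\ell)$,
\begin{equation}\label{eq:gnorm}
\|g(\ell,\cdot)\|_{L^d(D_R)}\le2^{d+1}C_R\,\rho(\ell),\qquad 0<\ell\le1/2 .
\end{equation}

Let $X,Y$ be solutions driven by the same admissible noise, and put $r_t:=\max_{s\le t}|X_s-Y_s|$. The noise cancels in $X-Y$. Hence $r$ is adapted, nondecreasing and Lipschitz, with $r_0=0$ and $\dot r_t\le|b(X_t)-b(Y_t)|$ for a.e. $t$. We use a bounded progressively measurable version of $\dot r$. Since $|X_t-Y_t|\le r_t$, inequality \eqref{eq:twopoint} gives, for a.e. $t$ with $r_t>0$,
\begin{equation}\label{eq:split}
\dot r_t\le\dot r_t^{\,1/(d+1)}\Big(g(r_t,X_t)^{d/(d+1)}+g(r_t,Y_t)^{d/(d+1)}\Big).
\end{equation}

Fix $0<\eps<\eta\le1/2$ and $R>|x|$. Let $\tau$ be the minimum of $T$ and the first time at which $X$ or $Y$ leaves $D_R$. Set
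\[
I_\eps:=\int_\eps^\eta\frac{d\ell}{\rho(\ell)},\qquad
f(\ell,y):=\frac{g(\ell,y)^{d/(d+1)}}{\rho(\ell)}\,\one_{[\eps,\eta]}(\ell)\,\one_{D_R}(y).
\]
By \eqref{eq:gnorm},
\[
\|f\|_{L^{d+1}}^{d+1}=\int_\eps^\eta\rho(\ell)^{-d-1}\|g(\ell,\cdot)\|_{L^d(D_R)}^d\,d\ell\le(2^{d+1}C_R)^d\,I_\eps .
\]
On the event $\{r_\tau\ge\eta\}$, a change of variables and \eqref{eq:split} yield
\[
I_\eps=\int_0^\tau\frac{\one_{[\eps,\eta]}(r_t)}{\rho(r_t)}\,\dot r_t\,dt\le\int_0^T\dot r_t^{\,1/(d+1)}\big(f(r_t,X_t)+f(r_t,Y_t)\big)dt .
\]
We apply \eqref{eq:krylov} with the clock $r$, once to $X$ and once to $Y$. This gives
\[
P(r_\tau\ge\eta)\le2N(2^{d+1}C_R)^{d/(d+1)}\,I_\eps^{-d/(d+1)} .
\]
By \eqref{eq:osgood} the right-hand side vanishes as $\eps\to0$. Letting $\eta\to0$ and $R\to\infty$, we conclude that $r_T=0$ a.s.
\end{proof}

\subsection{Drifts beyond Osgood's condition}

In this subsection $G$ is nonlinear. Then there are $a^0,a^1\in\Gamma$ and a unit vector $\ee$ with $\ee\cdot a^0\ee<\ee\cdot a^1\ee$. Let $\sigma^2$ be the mean of these two numbers. For a sufficiently small $\kappa\in(0,1/2]$, which we now fix, there is a continuous map $u\mapsto a(u)$ from $[-1,1]$ to the segment $[a^0,a^1]\subset\Gamma$ such that
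\begin{equation}\label{eq:control}
\ee\cdot a(u)\ee=\frac{\sigma^2}{1+\kappa u}.
\end{equation}
The drift will be a lacunary series whose frequencies satisfy the following conditions.

\begin{asum}\label{as:freq}
The real numbers $(n_j)_{j\ge2}$ satisfy
\[
n_j\ge4^j,\qquad n_{j+1}\ge4n_j,\qquad\sum_j2^{-j}\log(n_{j+1}/n_j)<\infty .
\]
\end{asum}

\begin{defi}\label{def:drift}
Put $\alpha_j:=2^j/n_j$. Given $J\ge2$, let all sums run over $j\ge J$ and define
\[
\beta(s):=\sum_j\alpha_j\sin(n_js),\qquad b(y):=\beta(\ee\cdot y)\,\ee,\qquad\theta:=\sum_j\alpha_j,\qquad\delta_*:=1/n_J .
\]
For $\delta>0$ and $z\in\R$ define
\begin{gather*}
w(\delta):=3\sum_j\frac{2^j\delta}{1+n_j\delta},\qquad\Phi(\delta):=\int_0^\delta\frac{d\ell}{w(\ell)},\qquad c_j(\delta):=\frac{2\alpha_j\sin(n_j\delta/2)}{w(\delta)},\\
F(\delta,z):=\sum_jc_j(\delta)\cos(n_jz),\qquad S(\delta):=\frac12\sum_jc_j(\delta)^2 .
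\end{gather*}
\end{defi}

Note that $\alpha_{j+1}\le\alpha_j/2$ and $|\beta|\le\theta\le2^{1-J}$. The function $w$ is increasing, concave and $C^1$ on $(0,\infty)$, with $w(0+)=0$. Moreover,
\begin{equation}\label{eq:difference}
\beta(z+\delta/2)-\beta(z-\delta/2)=w(\delta)F(\delta,z).
\end{equation}

\begin{lemma}\label{lem:basic}
Under Assumption \ref{as:freq} the following holds.
\begin{enumerate}
\item $\sum_j|c_j|\le1$, and $F$ is continuous with $|F|\le1$.
\item If $j\ge J$ and $1/n_{j+1}<\delta\le1/n_j$, then $2^j\delta\le w(\delta)\le18\cdot2^j\delta$.
\item $S\ge1/800$ on $(0,\delta_*]$.
\item $\Phi(\delta_*)\le\sum_{j\ge J}2^{-j}\log(n_{j+1}/n_j)$. In particular $\Phi$ is finite and $\Phi(0+)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 follows from $|2\sin(s/2)|\le\min(2,s)\le3s/(1+s)$ for $s\ge0$, the series for $F$ being locally uniformly convergent. In Point 2, the $j$-th term of $w$ gives the lower bound. For the upper bound,
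\[
w(\delta)\le3\Big(\delta\sum_{i\le j}2^i+\sum_{i>j}\alpha_i\Big)\le3\big(2^{j+1}\delta+2\alpha_{j+1}\big)\le18\cdot2^j\delta .
\]
On the same interval $2\alpha_j\sin(n_j\delta/2)\ge0.9\cdot2^j\delta$. Hence $c_j\ge1/20$ there, which proves Point 3. Point 4 follows by integrating the lower bound in Point 2.
\end{proof}

Below, $\delta$ is the gap between two solutions and $z$ is their midpoint, both measured in the direction $\ee$. We will choose the covariance $a(F(\delta,z))$. This leads to the operators
\[
\mathcal L^qU:=\frac{\sigma^2}{2(1+\kappa F)}U_{zz}+q\,U_z+wF\,U_\delta,\qquad|q|\le\theta .
\]

\begin{lemma}\label{lem:sub}
Let Assumption \ref{as:freq} hold and put $c_*:=\kappa/2400$. If $J$ is large enough, there is a function $U$ on $(0,\delta_*]\times\R$, with $U,U_\delta,U_z,U_{zz}$ continuous and $U_z$ bounded, such that for all $|q|\le\theta$
\[
\tfrac12\Phi\le U\le\tfrac32\Phi,\qquad\mathcal L^qU\ge c_*,\qquad\mathcal L^q(1/U)\le0 .
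\]
\end{lemma}

In particular, $U$ is a classical subsolution of the Bellman equation $G(U_{zz}\,\ee\ee^{\top})-\theta|U_z|+wF\,U_\delta=c_*$.

\begin{proof}
Put $\theta':=48\theta/\sigma^2$. In the Appendix we construct a function $\varphi$, with $\varphi,\varphi_\delta,\varphi_z,\varphi_{zz}$ continuous, such that
\begin{equation}\label{eq:corrector}
\frac{\sigma^2}{2}\varphi_{zz}=\kappa S-F(1+\kappa F),\qquad|\varphi|\le\theta'\Phi,\qquad|\varphi_z|\le\theta'\Phi,\qquad w|\varphi_\delta|\le\theta' .
\end{equation}
Choose $J$ so large that $\Phi(\delta_*)\le1$, $2\theta'\le c_*$ and $4\sigma^2\theta'^2\le c_*$. This is possible by Lemma \ref{lem:basic} and because $\theta\le2^{1-J}$. Set $U:=\Phi+\varphi$. Since $\theta'\le1/2$, we have $\Phi/2\le U\le3\Phi/2$.

Using $w\Phi'=1$, \eqref{eq:corrector} and Lemma \ref{lem:basic}, we get
\[
\mathcal L^qU=\frac{\kappa S}{1+\kappa F}+q\varphi_z+wF\varphi_\delta\ge\frac{\kappa}{1200}-2\theta'\ge c_* .
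\]
Finally, $\varphi_z^2/U\le2\theta'^2$ and $1+\kappa F\ge1/2$. Therefore
\[
U^2\,\mathcal L^q(1/U)=-\mathcal L^qU+\frac{\sigma^2}{1+\kappa F}\,\frac{\varphi_z^2}{U}\le-c_*+4\sigma^2\theta'^2\le0 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nonunique}
Let $b$ be as in Definition \ref{def:drift}, with $J$ as in Lemma \ref{lem:sub}. For every $x\in\R^d$ and $T>0$ there are an admissible noise and two solutions $X,Y$ of \eqref{eq:sde} driven by it such that
\[
P\Big(\max_{s\le t}|X_s-Y_s|>0\Big)=1\qquad\text{for every }t\in(0,T].
\]
\end{prop}

\begin{proof}
For $\eps\in(0,\delta_*)$ choose $\eps'\in(0,\eps)$ with $3\Phi(\eps')\le\eps\,\Phi(\eps)$. The feedback $F$ is singular at $\delta=0$, so we cut it off at $\eps'$ and consider the system
\begin{align*}
dB^\eps_t&=a\big(F(\delta_t\vee\eps',z_t)\big)^{1/2}dW_t,&B^\eps_0&=0,\\
dX^\eps_t&=b(X^\eps_t)\,dt+dB^\eps_t,&X^\eps_0&=x+\eps\ee,\\
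dY^\eps_t&=b(Y^\eps_t)\,dt+dB^\eps_t,&Y^\eps_0&=x,
\end{align*}
where $\delta_t:=\ee\cdot(X^\eps_t-Y^\eps_t)$ and $z_t:=\ee\cdot(X^\eps_t+Y^\eps_t)/2$. The coefficients are bounded and continuous, so the system has a weak solution \cite[Chapter 6]{SV}. The process $B^\eps$ is an admissible noise.

Fix $\eta\in(\eps,\delta_*)$ and $t\in(0,T]$, and let $\tau$ be the exit time of $\delta$ from $(\eps',\eta)$. By \eqref{eq:control} and \eqref{eq:difference}, up to time $\tau$ we have
\[
d\delta_s=w(\delta_s)F(\delta_s,z_s)\,ds,\qquad dz_s=q_s\,ds+\ee\cdot dB^\eps_s,\qquad d\langle z\rangle_s=\frac{\sigma^2\,ds}{1+\kappa F(\delta_s,z_s)},
\]
with $|q_s|\le\theta$. As $\delta$ has finite variation, It\^o's formula applies to $U(\delta_s,z_s)$ and to $1/U(\delta_s,z_s)$. The stochastic integrals stopped at $\tau$ have bounded integrands.

By Lemma \ref{lem:sub},
\[
c_*E[\tau\wedge t]\le E\,U(\delta_{\tau\wedge t},z_{\tau\wedge t})\le\tfrac32\Phi(\eta),
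\]
so that $P(\tau>t)\le3\Phi(\eta)/(2c_*t)$. By the same lemma, the stopped process $1/U$ is a positive supermartingale. Hence
\[
\frac{2}{3\Phi(\eps')}\,P(\tau\le t,\ \delta_\tau=\eps')\le\frac{2}{\Phi(\eps)},
\]
and this probability is at most $\eps$. Combining the two bounds,
\begin{equation}\label{eq:separation}
P\Big(\max_{s\le t}|X^\eps_s-Y^\eps_s|\ge\eta\Big)\ge1-\eps-\frac{3\Phi(\eta)}{2c_*t}.
\end{equation}

By Lemma \ref{lem:closed}, along some sequence $\eps\to0$ the triples $(X^\eps,Y^\eps,B^\eps)$ converge in law to $(X,Y,B)$, where $B$ is admissible. Since $b$ is bounded and continuous, $X$ and $Y$ both solve \eqref{eq:sde}. The event in \eqref{eq:separation} is given by a closed set of paths, so
\[
P\Big(\max_{s\le t}|X_s-Y_s|\ge\eta\Big)\ge1-\frac{3\Phi(\eta)}{2c_*t}.
\]
The claim follows on letting $\eta\to0$, because $\Phi(0+)=0$.
\end{proof}

It remains to fit the frequencies to a given modulus.

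\begin{lemma}\label{lem:fit}
Let $\rho$ be a modulus which violates \eqref{eq:osgood}. Then there is a sequence satisfying Assumption \ref{as:freq} such that, for every $J\ge2$, the drift in Definition \ref{def:drift} satisfies $|b(y)-b(y')|\le18\rho(|y-y'|)$ for all $y,y'$.
\end{lemma}

\begin{proof}
The function $\nu\mapsto\nu\rho(1/\nu)$ is continuous and nondecreasing. It is unbounded, since otherwise \eqref{eq:osgood} would hold. Put
\[
\nu_j:=\min\{\nu\ge1:\nu\rho(1/\nu)\ge2^j\},\qquad n_j:=4^j\nu_j .
\]
For $1/\nu_{j+1}<\ell<1/\nu_j$ we have $\rho(\ell)<2^{j+1}\ell$. Hence
\[
\sum_j2^{-j-1}\log(\nu_{j+1}/\nu_j)\le\int_0^1\frac{d\ell}{\rho(\ell)}<\infty,
\]
and Assumption \ref{as:freq} follows.

Moreover $2^j\delta\le\rho(\delta)$ for $\delta\le1/n_j$. By Lemma \ref{lem:basic}, $w\le18\rho$ on $(0,\delta_*]$. For $\delta>\delta_*$ we have $w(\delta)\le3\theta\le6\alpha_J\le6\rho(\delta_*)\le6\rho(\delta)$. We conclude by \eqref{eq:difference} and $|F|\le1$.
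\end{proof}

\subsection{The sharp criterion}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\rho$ be a modulus.
\begin{enumerate}
\item Suppose that $\rho$ satisfies \eqref{eq:osgood}. Let $b$ be a bounded Borel function satisfying Assumption \ref{as:mod} for some $p\in[d,\infty]$. Then for all $x\in\R^d$ and $T>0$, equation \eqref{eq:sde} has a unique $G$-solution $X$. It satisfies $X,b(X)\in M_G^2(0,T)$, and it is the limit of the solutions with mollified drifts in the norm $\Eh[\sup_t|\cdot|^2]^{1/2}$.
\item Suppose that $\rho$ violates \eqref{eq:osgood} and that $G$ is nonlinear. Then there is a bounded $b$ with
\[
|b(y)-b(y')|\le\rho(|y-y'|),\qquad y,y'\in\R^d,
\]
such that \eqref{eq:sde} has no $G$-solution, for any $x\in\R^d$ and any $T>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Point 1, H\"older's inequality shows that Assumption \ref{as:mod} holds with $p=d$. The assertion follows from Propositions \ref{prop:unique} and \ref{prop:sufficient} and Theorem \ref{thm:equiv}.

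For Point 2, apply Lemma \ref{lem:fit} to $\rho/18$ and take $J$ as in Lemma \ref{lem:sub}. Robust uniqueness fails by Proposition \ref{prop:nonunique}. By Theorem \ref{thm:equiv} there is no $G$-solution.
\end{proof}

\begin{cor}
Equation \eqref{eq:sde} has a $G$-solution for every bounded Borel drift if and only if $G$ is linear.
\end{cor}

\begin{proof}
For linear $G$, robust uniqueness is Theorem \ref{thm:ZV}, and Theorem \ref{thm:equiv} applies. For nonlinear $G$, use Point 2 of Theorem \ref{thm:main} with $\rho(\ell)=\sqrt\ell$.
\end{proof}

\begin{remark}
Dropping the requirement $X_t\in L_G^1(\Omega_t)$ does not restore well-posedness. Let $d=1$ and let $b$ be the drift in Point 2. For each fixed path, \eqref{eq:sde} has a maximal and a minimal solution, and these define adapted processes on $\Omega_T$. They enclose the two solutions of Proposition \ref{prop:nonunique}. Hence they differ almost surely under some $P\in\mathcal P$. So within the larger class of adapted processes it is uniqueness which fails.
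\end{remark}

\begin{remark}
The drift in Point 2 satisfies Assumption \ref{as:mod} for every $p$, so condition \eqref{eq:osgood} is necessary for all $p\in[1,\infty]$. For $d=1$ the criterion is therefore complete on the whole $L^p$ scale. For $d\ge2$ we do not decide whether \eqref{eq:osgood} is also sufficient for some $p<d$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Discontinuous and Sobolev drifts}

Let $d=1$ and let $b$ be bounded and locally of bounded variation. Then Assumption \ref{as:mod} holds with $p=1$ and $\rho(\ell)=\ell$, so \eqref{eq:sde} has a unique $G$-solution. This includes drifts which switch between regimes at given thresholds. It also includes $b(y)=\operatorname{sign}(y)$ and $b(y)=\min(\sqrt{|y|},1)$, for which the equation without noise has several solutions starting from $0$.

For $d\ge2$, every bounded $b\in W^{1,d}_{loc}$ satisfies Assumption \ref{as:mod} with $p=d$ and $\rho(\ell)=\ell$. Such a drift need not be continuous. An example is given by $b(y)=\sin(\log\log(1/|y|))\,\ee$ for $\log(1/|y|)>1$, $y\neq0$, and $b(y)=0$ otherwise, where $\ee$ is a unit vector.

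\subsection{A H\"older continuous drift without a solution}

Let $d=1$ and $\Gamma=[\underline\sigma^2,\overline\sigma^2]$ with $0<\underline\sigma<\overline\sigma$. The frequencies $n_j=2^{j^2}$ satisfy Assumption \ref{as:freq}. By Proposition \ref{prop:nonunique} and Theorem \ref{thm:equiv}, equation \eqref{eq:sde} with
\[
b(y)=\sum_{j\ge J}2^{\,j-j^2}\sin\big(2^{j^2}y\big)
\]
has no $G$-solution once $J$ is large enough. This drift is H\"older continuous of every order less than one, and the equation has a unique strong solution for each constant volatility in $[\underline\sigma,\overline\sigma]$.

More precisely, let $\rho(\ell)=\ell\,(\log(1/\ell))^\gamma$ near zero, with $\gamma\ge0$. By Theorem \ref{thm:main}, all bounded drifts with this modulus admit a $G$-solution if and only if $\gamma\le1$.

\appendix
\section{Computations for the corrector in Lemma \ref{lem:sub}}

We construct $\varphi$ and verify \eqref{eq:corrector}. Expanding $F^2$ gives
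\[
F+\kappa(F^2-S)=\sum_{j\ge J}\ \sum_{(\mu,\gamma)\in I_j}\gamma(\delta)\cos(\mu z),
\]
where $I_j$ is the following finite list of frequencies and coefficients:
\[
(n_j,\ c_j),\qquad(2n_j,\ \kappa c_j^2/2),\qquad(n_j\pm n_i,\ \kappa c_ic_j)\quad\text{for }J\le i<j .
\]
Every frequency in $I_j$ is at least $n_j/2$. We define
\[
\varphi(\delta,z):=\frac{2}{\sigma^2}\sum_{j\ge J}\ \sum_{(\mu,\gamma)\in I_j}\frac{\gamma(\delta)}{\mu^2}\cos(\mu z).
\]

Since $w$ is increasing and concave with $w(0+)=0$, we have $\delta/w(\delta)\le\Phi(\delta)$ and $w'(\delta)\le w(\delta)/\delta$. Together with $\alpha_jn_j=2^j$ this yields
\[
|c_j|\le\frac{2^j\delta}{w}\le2^j\Phi,\qquad|c_j|\le\frac{2\alpha_j}{w},\qquad|c_j'|\le\frac{2^j}{w}+\frac{2^j\delta\,w'}{w^2}\le\frac{2^{j+1}}{w}.
\]
Using $2\kappa\le1$ and $\sum_i|c_i|\le1$, we obtain
\[
\sum_{I_j}|\gamma|\le2|c_j|,\qquad\sum_{I_j}|\gamma'|\le2|c_j'|+\sum_{i<j}|c_i'|\le\frac{6\cdot2^j}{w}.
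\]
On $I_j$ we have $\mu^{-1}\le2/n_j$ and $\mu^{-2}\le4/n_j$. Hence the series for $\varphi$, $\varphi_\delta$, $\varphi_z$ and $\varphi_{zz}$ converge uniformly in $z$ and locally uniformly in $\delta>0$. Termwise differentiation gives the identity in \eqref{eq:corrector}. Finally, as $\sum_j2^j/n_j=\theta$,
\[
|\varphi|\le\frac{16\,\theta}{\sigma^2}\Phi,\qquad|\varphi_z|\le\frac{8\,\theta}{\sigma^2}\Phi,\qquad w|\varphi_\delta|\le\frac{48\,\theta}{\sigma^2},
\]
which proves the three bounds in \eqref{eq:corrector}.

\end{document}
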